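\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SN}{\mathbb S^N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}

\title{A direct approach to optimal partitions for the fractional $Q$-curvature on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chang-Lara, Fern\'andez and Salda\~na states that, for $s\in(1/2,1)$, the sphere has an optimal $O(m)\times O(n)$-invariant $\ell$-partition for the fractional Yamabe equation, and that its cells are $\ell$ consecutive shells. We give a short proof of existence that needs neither elliptic systems nor Jacobi polynomials. The same proof gives the shell structure when the competing cells are required to be connected. Without that requirement, the original argument for connectedness has a gap, which we close only in part. We show that the cells can always be taken to be finite unions of shells, and we prove the full statement when $s$ is close to $1$, and when $\ell=2$ and $m=n$. Connectedness in the remaining cases is not proved here.

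\medskip
\noindent\textbf{Mathematics Subject Classification:} 35R11, 49Q10 (primary), 35B33, 58J70 (secondary).

\medskip
\noindent\textbf{Keywords:} Conformal fractional Laplacian, optimal partition, direct method, nodal domains.
\end{abstract}

\section{Introduction}

\paragraph{The fractional $Q$-curvature problem.}
Let $N\geq3$, $s\in(1/2,1)$ and $p:=\frac{2N}{N-2s}$. Positive solutions of $\mathscr P^su=u^{p-1}$ on the round sphere $\SN$ give conformal metrics of constant fractional $Q$-curvature. Here $\mathscr P^s$ is the conformal fractional Laplacian, the operator associated with the scalar product
\[
\langle u,v\rangle:=\frac{c_{N,s}}2\int_{\SN}\int_{\SN}\frac{(u(z)-u(\zeta))(v(z)-v(\zeta))}{|z-\zeta|^{N+2s}}\,dz\,d\zeta+A_{N,s}\int_{\SN}uv
\]
of $H^s(\SN)$, where $c_{N,s}:=4^s\pi^{-N/2}s(1-s)\frac{\Gamma(N/2+s)}{\Gamma(2-s)}$ and $A_{N,s}:=\frac{\Gamma(N/2+s)}{\Gamma(N/2-s)}$; see \cite{Go}. We write $\|\cdot\|$ for the induced norm, $|\cdot|_r$ for the $L^r$-norm, and $H^s_0(U)$ for the closure of $C_c^\infty(U)$ in $H^s(\SN)$.

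\paragraph{The optimal partition problem.}
Following Ding \cite{Di}, let $G:=O(m)\times O(n)$ act on $\SN\subset\R^m\times\R^n$, with $m,n\geq2$ and $m+n=N+1$. The cost of a nonempty invariant open set $U$ is
\[
c_U:=\inf\Big\{\frac sN|u|_p^p\;:\;u\in H_0^s(U)\smallsetminus\{0\}\text{ is invariant and }\mathscr P^su=|u|^{p-2}u\text{ weakly in }U\Big\}.
\]
Let $\mathcal P_\ell$ consist of the families of $\ell$ pairwise disjoint sets of this kind, which we call cells. We consider the problem
\begin{equation}\label{P}
\inf_{\{U_1,\dots,U_\ell\}\in\mathcal P_\ell}\ \sum_{i=1}^\ell c_{U_i}.
\end{equation}
For $\ell=1$ it is solved by $U_1=\SN$, so we assume that $\ell\geq2$.

The orbits of $G$ are the level sets of $\theta(x,y):=\arccos|x|\in[0,\frac\pi2]$. Given $k\geq2$ and $0=t_0<\dots<t_k=\frac\pi2$, we call
\[
S_1:=\{\theta<t_1\},\qquad S_j:=\{t_{j-1}<\theta<t_j\}\quad(1<j<k),\qquad S_k:=\{\theta>t_{k-1}\}
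\]
a \emph{shell partition}. The parametrization $(\omega\cos\theta,\omega'\sin\theta)$, with $\omega\in\mathbb S^{m-1}$ and $\omega'\in\mathbb S^{n-1}$, shows that the shells are smooth and connected, that their union is dense, and that
\begin{itemize}
\item[$(i)$] $S_1\cong\mathbb S^{m-1}\times\mathbb B^n$, \ $S_j\cong\mathbb S^{m-1}\times\mathbb S^{n-1}\times(0,1)$ for $1<j<k$, \ and $S_k\cong\mathbb B^m\times\mathbb S^{n-1}$;
\item[$(ii)$] $\overline S_j\cap\overline S_{j+1}\cong\mathbb S^{m-1}\times\mathbb S^{n-1}$, \ and $\overline S_i\cap\overline S_j=\emptyset$ for $|i-j|\geq2$.
\end{itemize}
In these terms, the main theorem of Chang-Lara, Fern\'andez and Salda\~na \cite[Theorem 1.2]{CFS} asserts that
\begin{equation}\label{star}
\text{problem \eqref{P} is solved by a shell partition with $k=\ell$.}\tag{$\star$}
\end{equation}
Their argument adapts those of \cite{CSS,ClFS} for integer $s$. It uses the spectrum of $\mathscr P^s$, estimates for Jacobi polynomials, least energy solutions of a competitive system, and the phase separation of these solutions. None of this is needed for our first result.

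\begin{theorem}\label{T1}
\begin{itemize}
\item[$(a)$] Problem \eqref{P} has a solution, and every solution satisfies $\overline{U_1\cup\dots\cup U_\ell}=\SN$.
\item[$(b)$] If \eqref{P} is restricted to partitions with connected cells, then it is solved by a shell partition with $k=\ell$.
\end{itemize}
\end{theorem}

\paragraph{The connectedness of the cells.}
To obtain \eqref{star}, one must still show that disconnected cells bring no advantage. For a local operator this is immediate, because $c_{U\cup V}=\min\{c_U,c_V\}$ when $U$ and $V$ are disjoint. For $\mathscr P^s$, Lemma \ref{cost} gives instead
\[
c_{U\cup V}<\min\{c_U,c_V\},
\]
so discarding a component always raises the cost. In \cite[Theorem 7.2]{CFS} (we refer to the arXiv version), the cells are deduced to be single shells from the strict monotonicity of the cost alone. This does not follow: the cost $1/|U|$ is also strictly monotone, and it has optimal partitions with disconnected cells. In particular, nothing in that argument excludes $U_1=S_1\cup S_3$, $U_2=S_2$. A similar difficulty for torsional partitions is discussed in \cite{FST}. We have the following two results on this point.

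\begin{theorem}\label{T2}
There are a shell partition $\{S_1,\dots,S_k\}$ with $k\geq\ell$ and a solution of \eqref{P} whose cells are unions of the $S_j$, with consecutive shells lying in different cells. In particular, these cells are smooth.
\end{theorem}

\begin{theorem}\label{T3}
Statement \eqref{star} holds in each of the following cases:
\begin{itemize}
\item[$(a)$] $\ell=2$ and $m=n$;
\item[$(b)$] $\ell,m,n$ are arbitrary and $s\in(s_0,1)$, for some $s_0=s_0(\ell,m,n)<1$.
\end{itemize}
\end{theorem}

These results fall short of \eqref{star} in one respect: outside the cases of Theorem \ref{T3}, we do not prove that one can take $k=\ell$ in Theorem \ref{T2}. We know neither a complete proof of this nor a counterexample.

\paragraph{A proof via direct minimization.}
For Theorem \ref{T1} we pass to the limit along a minimizing sequence of partitions. Minimizing over functions with disjoint supports is a standard idea; see Conti, Terracini and Verzini \cite{CTV} and, for fractional problems, \cite{Ri,TZ}. Compactness and continuity both come from integrating the kernel along the orbits in a product chart. This is the method of Hebey and Vaugon \cite{HV}, which Tan and Yang \cite{TY} carry out for fractional norms. For Theorem \ref{T2} we bound the number of sign changes of a function by counting the nodal domains of its extension, an idea used by Frank and Lenzmann \cite{FL}. Theorem \ref{T3}$(a)$ uses classical symmetrization. For part $(b)$ we show that, when $s$ is close to $1$, the space taken by minor components is worth more to their neighbors.

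\medskip
Sections \ref{S2} and \ref{S3} contain the whole proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}.

\section{Spaces with symmetries}\label{S2}

Let $H$ and $H(U)$ be the subspaces of invariant functions in $H^s(\SN)$ and $H_0^s(U)$. Let $I:=(0,\frac\pi2)$, and let $\cZ:=\{\theta=0\}\cup\{\theta=\frac\pi2\}$ be the union of the two singular orbits.

\begin{lemma}\label{emb}
$H$ embeds compactly into $L^p(\SN)$, and continuously into $C^{0,s-1/2}(K)$ for each compact $K\subset\SN\smallsetminus\cZ$.
\end{lemma}

\begin{proof}
Every point has a smooth bi-Lipschitz chart $(\xi,\eta)\in Q\times(-1,1)^{N-d}$, with $Q:=(-1,1)^d$ and $d\leq N-1$, in which invariant functions depend only on $\xi$. Off $\cZ$, take $d=1$ and let $\xi$ be an affine function of $\theta$. On $\{y=0\}$, take $d=n$ and let $\xi$ be a multiple of $y$. On $\{x=0\}$, take $d=m$ and let $\xi$ be a multiple of $x$.

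The pairs $(\eta,\eta')$ with $|\eta-\eta'|\leq|\xi-\xi'|$ have measure at least $c|\xi-\xi'|^{N-d}$. Keeping only these pairs in the double integral gives
\begin{equation}\label{chart}
(1-s)\int_Q\int_Q\frac{|u(\xi)-u(\xi')|^2}{|\xi-\xi'|^{d+2s}}\,d\xi\,d\xi'+\int_Qu^2\leq C\|u\|^2\qquad\text{for }u\in H,
\end{equation}
with $C$ independent of $s$. If $d=1$, then $H^s(Q)$ embeds into $C^{0,s-1/2}(\overline Q)$, and hence compactly into $L^p(Q)$. If $d\geq2$, it embeds compactly into $L^p(Q)$ because $p<\frac{2d}{d-2s}$. See \cite[Theorem 8.2 and Corollary 7.2]{DPV}. A finite covering completes the proof.
\end{proof}

Accordingly, we regard the elements of $H$ as continuous functions of $\theta\in I$. We also identify an open subset of $I$ with its preimage under $\theta$.

\begin{lemma}\label{zero}
If $U$ is open and invariant, then $H(U)=\{u\in H:u=0\text{ on }\SN\smallsetminus(U\cup\cZ)\}$.
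\end{lemma}

\begin{proof}
By averaging over $G$, each $u\in H(U)$ is a limit of invariant functions in $C_c^\infty(U)$. So Lemma \ref{emb} gives one inclusion.

For the other we may assume that $u\geq0$. Since $H(U)$ is weakly closed, it contains the $L^2$-limit of any bounded sequence of its elements. Let $w_\varepsilon:=\min\{(u-\varepsilon)^+,1/\varepsilon\}$, so that $\|w_\varepsilon\|\leq\|u\|$, and let $\chi_r:=\min\{(r^{-1}\operatorname{dist}(\cdot,\cZ)-1)^+,1\}$. As $\cZ$ has codimension at least two, $\chi_r$ stays bounded in $H^1(\SN)$, and hence in $H$, as $r\to0$. For fixed $\varepsilon$, the products $\chi_rw_\varepsilon$ are therefore bounded in $H$. They have compact support in $U$, so they belong to $H(U)$ by mollification. Now let $r\to0$, and then $\varepsilon\to0$.
\end{proof}

\section{Existence results}\label{S3}

For $u\neq0$ set $R(u):=\frac sN(\|u\|/|u|_p)^{N/s}$. If $u,v\geq0$ and $uv=0$, then
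\[
\beta(u,v):=-\langle u,v\rangle=c_{N,s}\int_{\SN}\int_{\SN}\frac{u(z)v(\zeta)}{|z-\zeta|^{N+2s}}\,dz\,d\zeta,
\]
and this number is positive unless $u=0$ or $v=0$.

\begin{lemma}\label{cost}
We have $c_U=\min_{H(U)\smallsetminus\{0\}}R$. The minimum is attained at some $u\geq0$, called a \emph{ground state} of $U$, which satisfies
\begin{equation}\label{EL}
\langle u,\varphi\rangle=\int_{\SN}u^{p-1}\varphi\qquad\text{for all }\varphi\in H_0^s(U).
\end{equation}
If $U\subset V$, then $c_V\leq c_U$, and the inequality is strict if $V\smallsetminus U$ has interior points.
\end{lemma}

\begin{proof}
By Lemma \ref{emb} and the inequality $R(|u|)\leq R(u)$, there is a minimizer $u\geq0$. Scale it so that $\|u\|^2=|u|_p^p$. Then \eqref{EL} holds for invariant $\varphi$, and hence for all $\varphi$ by averaging over $G$. Every nontrivial solution $v$ has $R(v)=\frac sN|v|_p^p$, so $c_U=R(u)$. Monotonicity follows. If $c_V=c_U$, then $u$ also satisfies \eqref{EL} in $V$. A nonzero test function $\varphi\geq0$ supported in $V\smallsetminus U$ would then give $\beta(u,\varphi)=0$, which is impossible.
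\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
In either case, take a minimizing sequence $\{U_1^j,\dots,U_\ell^j\}$. Let $u_i^j$ be a ground state of $U_i^j$ divided by its $L^p$-norm. These functions are bounded in $H$. By Lemma \ref{emb}, along a subsequence, $u_i^j\to u_i$ weakly in $H$, strongly in $L^p$, and locally uniformly in $I$. Hence
\[
u_i\geq0,\qquad|u_i|_p=1,\qquad u_iu_{i'}=0\ \text{ for }i\neq i',\qquad\sum_iR(u_i)\leq\lim_{j\to\infty}\sum_ic_{U_i^j}.
\]

$(a)$ The sets $U_i:=\{t\in I:u_i(t)>0\}$ are nonempty, open and disjoint. Lemmas \ref{zero} and \ref{cost} give $c_{U_i}\leq R(u_i)$, so these sets solve \eqref{P}. If the union of the cells of a solution were not dense, adding the complement of its closure to one cell would lower the cost, by Lemma \ref{cost}.

$(b)$ Now the sets $\theta(U_i^j)$ are disjoint intervals. After relabeling, $\theta(U_i^j)\subset[t_{i-1}^j,t_i^j]$ with $0=t_0^j<\dots<t_\ell^j=\frac\pi2$, and we may assume that $t_i^j\to t_i$. The continuous function $u_i\neq0$ vanishes on $I\smallsetminus(t_{i-1},t_i)$. So $t_{i-1}<t_i$, and the corresponding shells satisfy $c_{S_i}\leq R(u_i)$.
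\end{proof}

\section{Regularity of optimal partitions}\label{S4}

From now on, $u_1,\dots,u_\ell$ are ground states of the cells of a solution of \eqref{P}. We set
\[
M_i:=\|u_i\|^2=|u_i|_p^p,\qquad P_i:=\{t\in I:u_i(t)>0\}.
\]
By Lemmas \ref{zero} and \ref{cost}, $\{P_1,\dots,P_\ell\}$ also solves \eqref{P}, and $c_{P_i}=\frac sNM_i$.

We use the Caffarelli--Silvestre extension \cite{CS}, moved by stereographic projection to the hemisphere $\mathbb S^{N+1}_+:=\{(x,y,\tau)\in\mathbb S^{N+1}:\tau>0\}$; see also \cite{Go}. Let $X$ be the weighted Sobolev space with scalar product
\[
\cE(F,F'):=\kappa_s\int_{\mathbb S_+^{N+1}}\tau^{1-2s}\big(\nabla F\cdot\nabla F'+B_{N,s}FF'\big),
\]
where $B_{N,s}:=\frac14(N-2s)(N+2-2s)$ and $\kappa_s:=2^{2s-1}\Gamma(s)/\Gamma(1-s)$. Write $\cE(F):=\cE(F,F)$. The trace $T:X\to H^s(\SN)$ commutes with maxima and minima, and its kernel is the closure of $C_c^\infty(\mathbb S_+^{N+1})$. Each $u\in H^s(\SN)$ has an extension $\bar u\in X$ such that
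\begin{equation}\label{ext}
T\bar u=u,\qquad\cE(\bar u,F)=\langle u,TF\rangle\quad\text{for all }F\in X.
\end{equation}
It is a constant multiple of the Poisson integral $Z\mapsto\int_{\SN}\tau^{2s}|Z-\zeta|^{-N-2s}u(\zeta)\,d\zeta$. It is real analytic, it is invariant if $u$ is, and it tends to $u(z)$ at every point $z$ where $u$ is continuous.

\begin{lemma}\label{nodal}
Let $u:=u_i$ and $v:=u_{i'}$ with $i\neq i'$. Then $F:=\bar u-\bar v$ has finitely many nodal domains.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\{F>0\}$. Suppose that this set has infinitely many components $D_j$. They are invariant, because the orbits are connected. The functions $F_j:=F1_{D_j}$ belong to $X$, and $\cE(F_j)\to0$ since $\sum_j\cE(F_j)\leq\cE(F)$. We show that, for large $j$, transferring $w:=TF_j$ from $u$ to $v$ lowers the cost.

Taking traces in $\min\{F_j,F^+-F_j\}=0$ gives $\min\{w,u-w\}=0$. Thus $w$ is $u$ times an indicator function, and $w\in H(P_i)$. Put
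\[
\mu:=|w|_p^p,\qquad a:=\beta(u-w,w),\qquad b:=\beta(v,w).
\]
By \eqref{EL} and \eqref{ext}, we have $\langle u,w\rangle=\mu$ and
\[
\|w\|^2=\mu+a,\qquad\cE(F_j)=\cE(F,F_j)=\langle u-v,w\rangle=\mu+b,\qquad\cE(F_j-\bar w)=b-a.
\]
It follows that $w\neq0$, that $b>0$ and $0\leq a\leq b$, and that $\mu,b\to0$ as $j\to\infty$.

The function $\Phi:=\min\{\bar u,\bar v\}$ has zero trace and equals $\bar v$ on $D_j$. Given $\varepsilon>0$, choose $\Psi\in C_c^\infty(\mathbb S_+^{N+1})$ with $\cE(\Phi-\Psi)\leq\varepsilon$. The components of a semianalytic set form a locally finite family \cite[Corollary 2.7]{BM}, so $D_j$ misses the support of $\Psi$ for large $j$. Then \eqref{ext} gives
\[
\cE(F_j-\bar w,\Phi-\Psi)=\cE(F_j,\bar v)=-b,
\]
and the Cauchy--Schwarz inequality yields $b^2\leq\varepsilon(b-a)$.

If $M:=|\varphi|_p^p$ stays away from zero and $\Delta:=\|\varphi\|^2-M$ is small, then
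\[
R(\varphi)=\frac sNM\Big(1+\frac\Delta M\Big)^{N/2s}=\frac sNM+\frac\Delta2+O(\Delta^2).
\]
The pair $(M,\Delta)$ equals $(M_i-\mu,\,a)$ for $\varphi=u-w$, and $(M_{i'}+\mu,\,a-2b)$ for $\varphi=v+w$. Therefore
\[
R(u-w)+R(v+w)-R(u)-R(v)\leq a-b+Cb^2\leq(C-\varepsilon^{-1})\,b^2<0
\]
for small $\varepsilon$ and large $j$. The positivity sets of $u-w$ and $v+w$ are disjoint nonempty open subsets of $P_i\cup P_{i'}$, so this contradicts optimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Say that the points of $P_i$ have color $i$. Consider the increasing finite sequences of colored points in which consecutive colors differ. We claim that their length is bounded.

Otherwise, for some $i\neq i'$, there are arbitrarily long sequences $r_1<r_1'<r_2<r_2'<\cdots$ with $r_j\in P_i$ and $r_j'\in P_{i'}$. Regard $F:=\bar u_i-\bar u_{i'}$ as a function of $(|x|,|y|)$ in a quarter disc, whose circular side is parametrized by $\theta$. By continuity, $F>0$ near each $r_j$ and $F<0$ near each $r_j'$. By Lemma \ref{nodal} and the pigeonhole principle, there are $j<h$ such that $r_j,r_h$ border the same positive nodal domain and $r_j',r_h'$ border the same negative one. We obtain two disjoint arcs in the quarter disc with interlaced endpoints on its boundary, contrary to the Jordan curve theorem.

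Now take a sequence $r_1<\dots<r_k$ of maximal length. By maximality, all colored points before $r_1$ have the color of $r_1$, and all those after $r_k$ have the color of $r_k$. Likewise, $[r_j,r_{j+1}]$ contains only the colors of its endpoints, and the points of the first color precede those of the second. Let $t_j$ be the supremum of the former. It is uncolored, since the $P_i$ are open.

Each shell determined by $t_1,\dots,t_{k-1}$ meets exactly one $P_i$, and consecutive shells meet different ones. Let $U_i$ be the union of the shells that meet $P_i$. Then $P_i\subset U_i$, so $c_{U_i}\leq c_{P_i}$ and $\{U_1,\dots,U_\ell\}$ solves \eqref{P}.
\end{proof}

\section{Optimal partitions with connected cells}\label{S5}

\subsection{Two cells and equal dimensions}

\begin{proof}[Proof of Theorem \ref{T3}$(a)$]
Write $\tau=\cos\rho$. Since $m=n$, an invariant function $F\in X$ has energy
\[
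\cE(F)=C\int_0^{\pi/2}\!\!\int_0^{\pi/2}\Big(F_\rho^2+\frac{F_\theta^2}{\sin^2\rho}+B_{N,s}F^2\Big)\sin^{m-1}(2\theta)\,d\theta\,\cos^{1-2s}\rho\,\sin^N\rho\,d\rho.
\]
Regard each $F(\rho,\cdot)$ as a function on $\mathbb S^m$ with polar angle $2\theta$, and replace it by its symmetric decreasing rearrangement about a fixed pole. Rearrangement on $\mathbb S^m$ preserves distribution functions, is a contraction in $L^2$, and does not increase the Dirichlet integral \cite[Chapter 7]{Ba}. The contraction property controls the difference quotients in $\rho$, and it shows that the trace is rearranged too. Thus $\cE(F)$ does not increase.

Taking $F=\bar u_i$ and using \eqref{ext}, we see that rearrangement does not increase $R(u_i)$. Rearrange $u_1$ about $\theta=0$ and $u_2$ about $\theta=\frac\pi2$. If $S_1=\{\theta<t_1\}$ has the same volume as $P_1$, the resulting functions lie in $H(S_1)$ and $H(S_2)$. Hence $\{S_1,S_2\}$ solves \eqref{P}.
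\end{proof}

\subsection{Orders close to one}

In this subsection $s\geq s_1:=1-\frac1{2N}$, and all constants are independent of $s$. Put $r:=\frac{2(N-1)}{N-1-2s_1}$, so that $r>\frac{2N}{N-2}>p$.

\begin{lemma}\label{unif}
For $u\in H$ and $t\in I_\delta:=[\delta,\frac\pi2-\delta]$,
\[
|u|_r\leq C\|u\|,\qquad\|u\|_{C^{0,1/4}(I_\delta)}\leq C_\delta\|u\|,\qquad\int_{\SN}\frac{|u-u(t)|^2}{|\theta-t|^{2s}}\leq C_\delta\|u\|^2.
\]
\end{lemma}

\begin{proof}
In a chart as in Lemma \ref{emb}, let $w:=\chi u$ with $\chi\in C_c^\infty(Q)$ a cutoff function. By \eqref{chart} and Plancherel's theorem, $\int_{\R^d}(1+|\omega|^2)^s|\widehat w|^2\leq C\|u\|^2$. The factor $1-s$ in \eqref{chart} makes this bound uniform; see \cite[Sections 3 and 4]{DPV}. The Sobolev and Morrey embeddings of the fixed space $H^{s_1}(\R^d)$ give the first two estimates.

The third is Hardy's inequality, and it suffices to prove it in a chart with $d=1$ centered at $t$. With $K(\sigma):=|\sigma|^{-s}\min\{|\sigma|,2\}$, Fourier inversion gives
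\[
|\xi|^{-s}|w(\xi)-w(0)|\leq\int_\R K(\xi\omega)\,|\omega|^s|\widehat w(\omega)|\,d\omega.
\]
Substitute $\omega=\sigma/\xi$ and apply Minkowski's inequality. The $L^2$-norm of the right-hand side is then at most that of $|\omega|^s\widehat w$ times $\int_\R K(\sigma)|\sigma|^{-1/2}d\sigma$. This integral is bounded for $s\in[s_1,1)$.
\end{proof}

We have $c\leq M_i\leq C$. The lower bound follows from Lemma \ref{unif}, and the upper bound from comparison with $\ell$ fixed smooth invariant functions with disjoint supports. We call $\int_Eu_i^p$ the mass of $u_i$ in $E$. By the $L^r$-bound, it is uniformly small when the volume $|E|$ is small.

\begin{lemma}\label{main}
Let $\varepsilon>0$ be small. If $s$ is close enough to $1$, then each $P_i$ has a component $(a_i,b_i)$ outside which $u_i$ has mass at most $\varepsilon$.
\end{lemma}

\begin{proof}
Drop the index $i$. Choose $\delta$ so that the mass outside $I_\delta$ is at most $\varepsilon/2$, and let $t\in I_\delta$ be a zero of $u$. Since $\theta$ is Lipschitz, Hardy's inequality gives
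\[
c_{N,s}\iint_{\theta(z)<t<\theta(\zeta)}\frac{u(z)^2+u(\zeta)^2}{|z-\zeta|^{N+2s}}\,dz\,d\zeta\leq C(1-s)\int_{\SN}\frac{u^2}{|\theta-t|^{2s}}\leq C_\delta(1-s).
\]
Hence $u1_{\{\theta<t\}}$ and $u1_{\{\theta>t\}}$ belong to $H(P)$. Let $w$ be the one with smaller mass $\mu\leq M/2$. The same estimate gives $\beta(w,u-w)\leq C_\delta(1-s)$. By \eqref{EL} and the minimality of $R(u)$,
\[
\mu+\beta(w,u-w)=\|w\|^2\geq M^{1-2/p}\mu^{2/p}\geq2^{2s/N}\mu.
\]
So $\mu\leq\varepsilon/2$ if $s$ is close to $1$. Thus every zero of $u$ in $I$ has mass at most $\varepsilon/2$ on one of its sides. A point that bisects the mass therefore lies in $P$, and its component has the required property.
\end{proof}

Let $d_\Omega$ denote the geodesic distance to $\SN\smallsetminus\Omega$. If $D$ is a spherical cap with radius in a compact subset of $(0,\pi)$, the Green function of $\mathscr P^s$ in $D$ satisfies
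\begin{equation}\label{green}
c\,d_D(z)^sd_D(\zeta)^s\leq\mathcal G_D(z,\zeta)\leq C\,d_D(z)^s|z-\zeta|^{s-N}.
\end{equation}
Indeed, conformal covariance \cite{Go} reduces this to $(-\Delta)^s$ in the unit ball, whose Green function is \cite{Bu}
\[
\frac{\Gamma(N/2)}{4^s\pi^{N/2}\Gamma(s)^2}\,|x-y|^{2s-N}\int_0^{\varrho}\frac{t^{s-1}\,dt}{(1+t)^{N/2}},\qquad\varrho:=\frac{(1-|x|^2)(1-|y|^2)}{|x-y|^2}.
\]
The integral is uniformly comparable to $\min\{1,\varrho\}^s$, and $c(1-|x|)(1-|y|)\leq\min\{1,\varrho\}\leq C\frac{1-|x|}{|x-y|}$.

\begin{proof}[Proof of Theorem \ref{T3}$(b)$]
Apply Lemma \ref{main} with a small $\varepsilon$ to be fixed below, and label the intervals $(a_i,b_i)$ from left to right. Each carries mass at least $M_i/2$, so their lengths are at least some $\delta>0$. Neither $\delta$ nor the constants below depend on $\varepsilon$ or $s$.

Redefine $a_1:=0$ and $b_\ell:=\frac\pi2$. The other endpoints lie in $I_\delta$. Let $\{S_1,\dots,S_\ell\}$ be the shell partition with $t_i:=a_{i+1}$ for $i<\ell$, and set
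\[
V_i:=P_i\cap(a_i,b_i)\subset S_i,\qquad W:=\SN\smallsetminus\bigcup_iV_i,\qquad\text{so that}\quad|W|=\sum_i|S_i\smallsetminus V_i|.
\]
We compare the loss in shrinking $P_i$ to $V_i$ with the gain in enlarging $V_i$ to $S_i$.

Fix $i$, drop it from the notation, and put $f:=u^{p-1}$. For an open set $\Omega$, let $u_\Omega\in H_0^s(\Omega)$ solve $\mathscr P^su_\Omega=f$ in $\Omega$. It is invariant if $\Omega$ is, and $u_P=u$. If $\Omega\subset\Omega'$, then $u_\Omega$ is the orthogonal projection of $u_{\Omega'}$ onto $H_0^s(\Omega)$, and $0\leq u_\Omega\leq u_{\Omega'}$ by the weak maximum principle. Hence
\[
\|u_S\|^2=M+\gamma-\lambda,\qquad\text{where }\gamma:=\|u_S-u_V\|^2\text{ and }\lambda:=\|u-u_V\|^2.
\]
H\"older's inequality gives $\|u_S\|^2=\int fu_S\leq M^{1-1/p}|u_S|_p$. Therefore $\gamma\leq\|u_S\|^2\leq C$ and
\begin{equation}\label{compare}
c_S\leq R(u_S)\leq c_P\Big(1+\frac{\gamma-\lambda}M\Big)^{-N/2s}.
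\end{equation}

\emph{The gain.} Let $D$ be a largest cap in $S$. It is centered on the singular orbit in $S$ if there is one, and on the middle orbit otherwise. A meridian $t\mapsto(\omega\cos t,\omega'\sin t)$ through its center meets each orbit of $S$ at a point where $d_D=d_S$.

Since $S$ carries mass at least $M/2$, we have $u(t)\geq c$ at some $t\in\theta(S)$ at distance at least $c$ from both ends of $\theta(S)$. The H\"older bound in Lemma \ref{unif} then gives $\int_Df\,d_D^s\geq c$. By \eqref{green}, $u_S\geq u_D\geq c\,d_D^s$. So $u_S\geq c\,d_S^s$, by continuity and invariance. The function $u_S-u_V$ vanishes on $\partial S$ and equals $u_S$ on $S\smallsetminus V$. Hardy's inequality therefore yields
\begin{equation}\label{gain}
\gamma\geq c\int_{S\smallsetminus V}u_S^2\,d_S^{-2s}\geq c\,|S\smallsetminus V|.
\end{equation}

\emph{The loss.} Let $d(z)$ be the distance from $\theta(z)$ to $\{a,b\}\cap I$. Let $z\in V$ satisfy $d(z)\leq\delta/2$. Take the closed cap of radius $\delta/2$ that is centered on the meridian of $z$ and touches $\{a<\theta<b\}$ from outside, at the end that realizes $d(z)$. Its complement $D'$ contains $V$, and $d_{D'}(z)=d(z)$. Since $f$ is bounded on $I_{\delta/4}$ and in $L^1$, the inequality $u_V\leq u_{D'}$ and \eqref{green} give $u_V(z)\leq C\,d(z)^s$.

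Now let $\theta(z)\notin[a,b]$. Then $|z-\zeta|\geq c\,(d(z)+d(\zeta))$ for all $\zeta\in V$, and so
\[
\int_V\frac{u_V(\zeta)\,d\zeta}{|z-\zeta|^{N+2s}}\leq C\int_{|z-\zeta|\geq c\,d(z)}\frac{d\zeta}{|z-\zeta|^{N+s}}+C|u_V|_1\leq C\,d(z)^{-s}.
\]
Put $e:=u-u_V$ and $w:=u1_{P\smallsetminus V}$. As in the proof of Lemma \ref{main}, $w\in H(P)$. Moreover, $0\leq w\leq e$, $|w|_p^p\leq\varepsilon$, and $w=0$ outside $W$. The function $e$ is orthogonal to $e-w\in H(V)$, and it vanishes on $\{a,b\}\cap I$. Using \eqref{EL}, the last estimate and Lemma \ref{unif}, we get
\begin{align*}
\lambda=\langle e,w\rangle=|w|_p^p+\beta(u_V,w)
&\leq\varepsilon^{1-2/p}|e|_p^2+C(1-s)\int_We\,d^{-s}\\
&\leq C\varepsilon^{1/N}\lambda+C(1-s)|W|^{1/2}\lambda^{1/2}.
\end{align*}
Fix $\varepsilon$ so that $C\varepsilon^{1/N}\leq\frac12$. Then
\begin{equation}\label{loss}
\lambda\leq C(1-s)^2|W|.
\end{equation}

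\emph{Conclusion.} For $s$ close to $1$ we have $\lambda\leq M/2$. Since $\gamma\leq C$, \eqref{compare} and the mean value theorem give $c_S\leq c_P-c\gamma+C\lambda$. Summing over $i$ and using \eqref{gain} and \eqref{loss},
\[
\sum_ic_{S_i}\leq\sum_ic_{P_i}-\big(c-C(1-s)^2\big)|W|.
\]
Hence $\{S_1,\dots,S_\ell\}$ solves \eqref{P} when $s$ is close enough to $1$.
\end{proof}

\end{document}
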